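# An interior proof of Kalaj's Nitsche-type inequality, with a correction in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalaj bounded the width of a geodesic annulus from below by a multiple of the squared modulus of any annulus mapped onto it by a harmonic homeomorphism. We give a half-page proof that uses no boundary values. The boundary analysis of earlier proofs is replaced by one observation: the circular mean of the radial coordinate has no minimum. In nonpositive curvature this proves the theorem at full strength. In positive curvature the stated constant is false. We give a counterexample and prove a corrected inequality on the whole stated range of radii.

## 1. Introduction

### Setting

Let $M$ be a smooth Riemannian surface with Gaussian curvature $K\le c$. Let $p\in M$ and $0<\rho_1<\rho_2$. As in [K12], assume that $\exp_p$ maps the open disc of radius $\rho_2$ diffeomorphically onto the geodesic ball, and that $\rho_2\le\pi/(2\kappa)$ if $c=\kappa^2>0$. Put

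$$A=\{q:\rho_1<d(p,q)<\rho_2\},\qquad 
s(\rho)=\begin{cases}\sinh(\kappa\rho)/\kappa,& c=-\kappa^2,\\ \rho,& c=0,\\ \sin(\kappa\rho)/\kappa,& c=\kappa^2.\end{cases}$$

Thus $s''=-cs$, and $s,s'>0$ on $(0,\rho_2)$.

Throughout, $f$ is a harmonic homeomorphism from a doubly connected domain of modulus $T$ onto $A$. The annulus $r_1<|z|<r_2$ has modulus $T=\log(r_2/r_1)$.

The main theorem of [K12] (Theorem 1.1, restated as Theorem 4.1) asserts, with $c=\sup K$, that

$$\frac{\rho_2}{\rho_1}\ge 1+\frac{s(\rho_1)}{2\rho_1}\,T^2,
\qquad\text{that is,}\qquad
\rho_2-\rho_1\ge\tfrac12\,s(\rho_1)\,T^2. \tag{K}$$

All statements about [K11] and [K12] refer to their arXiv versions.

### Results

**Theorem 1.** *Let $P$ be the minimum of $ss'$ on $[\rho_1,\rho_2]$. Then*

$$\rho_2-\rho_1\ge\tfrac12\,P\,T^2 .$$

*If $c\le0$, then $P=s(\rho_1)s'(\rho_1)\ge s(\rho_1)$, so* (K) *holds.*

The remaining case of (K) is false and has to be corrected.

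**Theorem 2.** *Let $c=\kappa^2>0$.*

(a) *On the round sphere,* (K) *has counterexamples for every $\rho_1\in(0,\pi/(2\kappa))$.*

(b) *On every surface as above, and for all $\rho_2\le\pi/(2\kappa)$,*

$$\rho_2-\rho_1\ge\frac{2\cos\kappa\rho_1+\cos\kappa\rho_2}{3}\cdot\tfrac12\,s(\rho_1)\,T^2 .$$

*In particular, $\rho_2/\rho_1\ge1+\Psi T^2$ holds with $\Psi=\sin(2\kappa\rho_1)/(6\kappa\rho_1)$. No valid constant depending only on $\kappa$ and $\rho_1$ exceeds $\frac32\Psi$.*

### Previous work

For Euclidean targets, Nitsche [N] conjectured that $\rho_2/\rho_1\ge\cosh T$. Lyzzaik [L], Weitsman [W] and Kalaj [K05] obtained partial results, the last being (K) for the plane. Iwaniec, Kovalev and Onninen [IKO] proved the conjecture. Deng, Li, Liu and Ma [DLLM] gave a new proof and settled the higher-dimensional problem. Both sharp proofs rely on the linearity of the Euclidean equation.

Kalaj treated rotationally symmetric targets in [K11]. On the unit sphere he proved $\rho_2/\rho_1\ge1+T^2\sin(2\rho_2)/(4\rho_2)$, which becomes trivial as $\rho_2\to\pi/2$. He treated general targets in [K12].

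The simplest earlier proof that I know is in Kalaj's recent paper [K26, §§2 and 5]. It is written for complete simply connected targets with $K\le-\kappa^2<0$, and it adapts to $K\le0$. It gives the constant of Theorem 1 on the way to finer estimates. It derives $m''\ge P$ for the circular mean $m$ of the radial coordinate, and integrates this inequality starting from the inner boundary.

### What is new

The radial equation and the idea of averaging it over circles are taken from Kalaj's papers, and the comparison in Step 1 below is Sturm's. Both steps are proved in full here, but I claim no novelty for them.

The simplification is the removal of the boundary analysis. The proofs in [K11], [K12] and [K26] all go to the inner boundary and show that the flux through it is nonnegative. We show instead, by compactness, that $m$ has no minimum. Taylor's formula between two interior points then finishes the proof.

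| | [K12] | [K26] | This paper |
|---|---|---|---|
| Curvature | Hessian and Osserman comparison theorems | Jacobi equation | Jacobi equation |
| Angle | quoted energy inequality | normalize the degree, lift the angle | the angle is onto on each circle |
| Matching the ends | needed | needed | not needed |
| Boundary values | smooth case, then exhaustion, new uniformizations and convergence of moduli | uniform limits at both ends, continuous extension of $m$ | not needed |
| Boundary flux | sign of the normal derivative | existence and sign of $m'(0+)$ | not needed |
| Conclusion | Green's formula, then an integration | two integrations, with limits at the boundary | Taylor's formula in the interior |

The gain over [K12] affects every step. The gain over [K26] is smaller and lies in the last four rows. To my knowledge, Theorem 2(b) is also new.

## 2. Proof of Theorem 1

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$. In geodesic polar coordinates, $A=(\rho_1,\rho_2)\times\mathbb T$ and the metric is $d\rho^2+G(\rho,\varphi)^2d\varphi^2$. Here $G>0$ for $0<\rho<\rho_2$, and

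$$G_{\rho\rho}=-KG,\qquad G(0,\varphi)=0,\qquad G_\rho(0,\varphi)=1 .$$

Harmonicity is invariant under conformal changes of the source. Using $z=e^{t+iy}$, we take the source to be the flat cylinder $I\times\mathbb T$, where $I$ is an open interval of length $T$. Write $f=(u,\theta)$ and $C_t=\{t\}\times\mathbb T$. Let $\langle\cdot\rangle$ denote the mean over $C_t$, and put

$$m(t)=\langle u\rangle\in(\rho_1,\rho_2).$$

**Step 1: the radial inequality.** We have $(G_\rho s-Gs')_\rho=(c-K)Gs\ge0$, so $G_\rho s\ge Gs'$. Thus $G/s$ is nondecreasing, with limit $1$ at $\rho=0$. It follows that $GG_\rho\ge G^2s'/s\ge ss'$.

A harmonic map is a $C^2$ solution of $\Delta f^k+\Gamma^k_{ij}(f)\,\nabla f^i\cdot\nabla f^j=0$. The only nonzero symbol $\Gamma^\rho_{ij}$ is $\Gamma^\rho_{\varphi\varphi}=-GG_\rho$. Hence

$$\Delta u=(GG_\rho)(u,\theta)\,|\nabla\theta|^2\ge s(u)s'(u)\,\theta_y^2 . \tag{1}$$

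**Step 2: $m$ is convex.** Since $f$ is a homeomorphism, the loop $f(C_t)$ is not contractible in $A$. Removing a radial segment from $A$ leaves a rectangle, so $\theta$ takes every value on $C_t$. Therefore $\langle\theta_y^2\rangle\ge\langle|\theta_y|\rangle^2\ge1$. Since $\langle u_{yy}\rangle=0$, averaging (1) gives

$$m''(t)=\langle\Delta u\rangle\ge\min_{C_t}\,s(u)s'(u)\ge P\ge0. \tag{2}$$

**Step 3: $m$ has no minimum.** Let $\rho_1<r<\rho_2$. Since $f$ is a homeomorphism, the set $\{u=r\}$ is compact and the closed set $\{u\le r\}$ is not. So some circle $C_t$ meets the second set and misses the first. That circle is connected, so

$$u<r\quad\text{on all of } C_t, \tag{3}$$

and $m(t)<r$. This applies in particular when $r$ is any value of $m$.

**Step 4: conclusion.** A convex function without a minimum has no critical point, so $m'$ has constant sign. Given two points of $I$, we can therefore name them $a,b$ so that $m'(a)(b-a)\ge0$. By Taylor's formula and (2),

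$$\rho_2-\rho_1>m(b)-m(a)\ge m'(a)(b-a)+\tfrac12P(b-a)^2\ge\tfrac12P(b-a)^2 .$$

The supremum of $|b-a|$ is $T$, which proves the inequality. If $c\le0$, then $s$ and $s'$ are nondecreasing and $s'\ge1$, which gives the last assertion. ∎

## 3. Positive curvature

This section is not needed for Theorem 1.

### Counterexamples and sharpness

We use the radial maps studied in [K11]. In constant curvature $c$ we have $G=s$, and the harmonic map equations are

$$\Delta u=s(u)s'(u)|\nabla\theta|^2,\qquad \operatorname{div}\big(s(u)^2\nabla\theta\big)=0 .$$

Let $U$ solve

$$U''=s(U)s'(U),\qquad U(0)=\rho_1,\qquad U'(0)=0 .$$

Then $f(t,y)=(U(t),y)$ satisfies both equations. Since $U''(0)>0$, for small $T$ this map is a harmonic diffeomorphism of $(0,T)\times\mathbb T$ onto an admissible annulus with radii $\rho_1$ and $\rho_2=U(T)$. Moreover,

$$\frac{\rho_2-\rho_1}{T^2}\longrightarrow\tfrac12\,s(\rho_1)s'(\rho_1)\qquad(T\to0). \tag{4}$$

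For $c\le0$, this shows that the constant in Theorem 1 is the best one depending only on $c$ and $\rho_1$.

For $c=\kappa^2$, we have $s'(\rho_1)=\cos\kappa\rho_1<1$, so (4) contradicts (K). This proves Theorem 2(a). It also shows that a valid constant in place of $\Psi$ is at most $\sin(2\kappa\rho_1)/(4\kappa\rho_1)=\frac32\Psi$.

For a numerical instance, take $\kappa=1$, $\rho_1=\pi/4$ and $T=1$. Since $|U''|\le\frac12$, we have $|U-\pi/4|\le\frac14$ on $[0,1]$. Hence $U''>0$ there, $U$ is increasing, and $\rho_2-\rho_1\le\frac14$. But (K) would require $\rho_2-\rho_1\ge\sqrt2/4$.

The slip in [K12] is in Lemma 3.2. The comparison theorems used there give the coefficient $ss'$ of (1), but the lemma records $s$. Dropping $s'$ is legitimate only when $c\le0$. The radial maps onto thin annuli next to the equator, noted in [K11, §3], are also incompatible with (K).

### Proof of Theorem 2(b)

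Multiplying the target metric by $\kappa^2$, we may assume $\kappa=1$. By Steps 2 and 3, $m'$ has constant sign. Replacing $t$ by $-t$ if necessary, assume $m'>0$.

Fix $a_0<b$ in $I$, and let $\rho_1<r<m(a_0)$. By (3), there is a circle $C_a$ on which $u<r$. Since $m$ is increasing, $a<a_0$.

Put $x=(t-a)/(b-a)$. By (1), $u$ is subharmonic, so the maximum principle on $[a,b]\times\mathbb T$ gives

$$u\le(1-x)\,r+x\,\rho_2 .$$

On $[0,\pi/2]$ the sine is increasing, and the cosine is decreasing and concave. The first inequality in (2) therefore gives

$$m''(t)\ge\sin\rho_1\,\big[(1-x)\cos r+x\cos\rho_2\big]\qquad(a\le t\le b).$$

Since $m'(a)>0$, Taylor's formula with integral remainder yields

$$\rho_2-\rho_1>m(b)-m(a)\ge\int_a^b(b-t)\,m''(t)\,dt
\ge(b-a_0)^2\sin\rho_1\left(\frac{\cos r}{3}+\frac{\cos\rho_2}{6}\right).$$

Let $r\downarrow\rho_1$, and then take the supremum over $a_0<b$. This proves the inequality. Discarding the term $\cos\kappa\rho_2\ge0$ gives the stated $\Psi$, and the bound $\frac32\Psi$ was obtained from (4). ∎

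Neither proof uses that $I$ is bounded. They therefore also show that no doubly connected domain of infinite modulus admits a harmonic homeomorphism onto $A$.
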